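\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mods}[1]{\,(\mathrm{mod}\,{#1})}

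\begin{document}

\title[Hecke fields and products of $L$-values]{The field generated by a product of two cyclotomic twists of modular $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an elliptic newform of even weight, and let $\chi$ run over the Dirichlet characters unramified outside a fixed finite set of primes not dividing the level. We prove that, with finitely many exceptions, $|L^{\rm alg}(1/2,f\otimes\chi)|^2$ generates over $\Q$ the maximal real subfield of $\Q_f(\chi)$. Complex multiplication, inner twists, a nebentypus and small primes are allowed, no root of unity is adjoined, and there is a version for primes dividing the level. For two newforms $f,g$ with trivial nebentypus we also determine the field generated by $L^{\rm alg}(1/2,f\otimes\chi)\ov{L^{\rm alg}(1/2,g\otimes\chi)}$, which answers a question of Blomer, Burungale, Michel and Min. The main step is an asymptotic formula for the mixed second moment inside one Galois orbit, uniform in an arbitrary $p$-adic twist.
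\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hecke fields}
In this paper a \emph{newform} is a normalized holomorphic cuspidal newform of even weight, of any level and any nebentypus. We write $\Q_f$ for the field generated by the Fourier coefficients $a_f(n)$ of $f$. For a primitive Dirichlet character $\chi$ with Gauss sum $G(\chi)$, we write $f\otimes\chi$ for the newform attached to the twist. Shimura \cite{Sh} constructed periods $\Omega_f^\pm$ for which the numbers
\[
L_f(\chi)=L^{\rm alg}(1/2,f\otimes\chi):=\frac{G(\ov\chi)L(1/2,f\otimes\chi)}{\Omega_f^{\chi(-1)}}
\]
are algebraic and satisfy
\begin{equation}\label{recip}
L_f(\chi)^\sigma=L_{f^\sigma}(\chi^\sigma),\qquad\sigma\in\Gal(\ov\Q/\Q).
\end{equation}
(He uses the naive twist. The finitely many Euler factors by which it differs from ours are non-zero and Galois equivariant at the centre.) Thus $L_f(\chi)\in\Q_f(\chi)$, and we ask how much of this field can be recovered from one $L$-value.

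For a finite set of primes $S$, let $\Xi_S$ be the group of primitive characters unramified outside $S$. For an odd prime $p$, let $\Xi_p^w\subset\Xi_{\{p\}}$ consist of the characters of $p$-power order. Non-vanishing in such families goes back to Rohrlich \cite{Ro}. Suppose that $f$ has trivial nebentypus and level prime to $p$. Luo and Ramakrishnan \cite{LR} recovered $\Q_f(\mu_{p^\infty})$ over $\Q(\mu_{p^\infty})$ from the ratios of all the $L_f(\chi)$ with $\chi\in\Xi_p^w$. Sun \cite{Su} showed that one value is enough: $\Q_f(\chi)=\Q(\mu_p,L_f(\chi))$ for all but finitely many $\chi\in\Xi^w_p$. (It is explained in \cite{BBMM} why his argument needs $\mu_p$.) The result closest to ours is due to Blomer, Burungale, Michel and Min \cite[Theorem 1.3]{BBMM}.

\begin{thm}[\cite{BBMM}]\label{old}
Let $f$ be a non-CM newform with trivial nebentypus and without non-trivial quadratic inner twist. Let $p>2\max(2,[\Q_f:\Q])$ be a prime not dividing the level. Then $\Q_f(\chi)=\Q(\mu_p,|L_f(\chi)|^2)$ for all but finitely many $\chi\in\Xi_p^w$.
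\end{thm}

They ask in \cite[Remark 1.3]{BBMM} for which $\chi\in\Xi_p^w$ two newforms $f,g$ satisfy
\begin{equation}\label{question}
\Q_f\Q_g(\chi)=\Q\bigl(\mu_p,L_f(\chi)\ov{L_g(\chi)}\bigr).
\end{equation}
For $f\ne g$ the error term in their second moment is larger than the main term \cite[Remark 1.4]{BBMM}.

\subsection{Main result}
For a subfield $K$ of a CM field put $K^+=K\cap\R$. Since $|L_f(\chi)|^2$ is real, it can generate at most $\Q_f(\chi)^+$.

\begin{thm}\label{square}
Let $f$ be any newform and $S$ any finite set of primes. For all but finitely many $\chi\in\Xi_S$,
\[
\Q_{f\otimes\chi}^+\subseteq\Q\bigl(|L_f(\chi)|^2\bigr)\subseteq\Q_f(\chi)^+.
\]
Suppose in addition that the conductor of $\chi$ is prime to the level of $f$, or that $f$ has trivial nebentypus and $\chi$ has odd order. Then the outer fields coincide, so that
\[
\Q\bigl(|L_f(\chi)|^2\bigr)=\Q_f(\chi)^+.
\]
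\end{thm}

Adjoining $\mu_p$, we obtain the conclusion of Theorem \ref{old} for every $f$ with trivial nebentypus and every odd $p$, whether or not $p$ divides the level. The inclusion $\Q_f\subseteq\Q(|L_f(\chi)|^2)$ of \cite[Corollary 1.4]{BBMM} follows in the same generality, with no condition on $[\Q_f:\Q]$. For two forms we have the following.

\begin{thm}\label{pair}
Let $f,g$ be newforms with trivial nebentypus, and let $S$ be a finite set of primes dividing neither level. Put $K=\Q(a_f(n)+a_g(n):n\ge1)$. For all but finitely many $\chi\in\Xi_S$,
\[
\Q\bigl(L_f(\chi)\ov{L_g(\chi)}\bigr)=
\begin{cases}
K(\chi)^+&\text{if $f$ and $g$ have the same level and root number,}\\
K(\chi)&\text{otherwise.}
\end{cases}
\]
\end{thm}

Here $K=\Q_f\Q_g$ unless $f\ne g$ and some automorphism of $\ov\Q$ interchanges $f$ and $g$. The theorem settles \eqref{question} for odd $p$ prime to the levels. The equality holds for all but finitely many $\chi\in\Xi_p^w$ if $\Q_f\Q_g\subseteq K(\mu_{p^\infty})$, and otherwise it fails for all but finitely many. Failure does occur: take $p\neq 5$ and the two conjugate newforms of weight $2$ and level $23$, for which $\Q_f=\Q(\sqrt5)$ and $K=\Q$.

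We can also remove $\mu_p$ from Sun's theorem.

\begin{cor}\label{single}
Let $f$ have trivial nebentypus and level $R>1$, and let $S$ be a finite set of primes not dividing $R$. Then $\Q(L_f(\chi))=\Q_f(\chi)$ for all but finitely many $\chi\in\Xi_S$.
\end{cor}

All of these come from one statement, which has no hypothesis on $f$, $g$ or $S$.

\begin{thm}\label{main}
Let $f,g$ be newforms, $S$ a finite set of primes and $c\in\ov\Q^\times$. For all but finitely many $\chi\in\Xi_S$, every $\sigma\in\Gal(\ov\Q/\Q)$ which fixes $cL_f(\chi)\ov{L_g(\chi)}$ maps the set $\{f\otimes\chi,g\otimes\chi\}$ either to itself or to its complex conjugate.
\end{thm}

\begin{rem}
Conversely, a $\sigma$ with the latter property multiplies $cL_f(\chi)\ov{L_g(\chi)}$ by an explicit factor made of $c^\sigma/c$, periods and root numbers. For $f=g$ this factor is $c^\sigma|\Omega_f^\pm|^2/(c|\Omega_{f^\sigma}^\pm|^2)$. So Theorem \ref{main} determines the field in every case. We give no bound for the exceptional characters, and the method does not reach products of three or more $L$-values.
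\end{rem}

\subsection{About the proof}
Put $\cP_{f,g}(\chi)=L(1/2,f\otimes\chi)\ov{L(1/2,g\otimes\chi)}$. As in \cite{LR,Su,BBMM}, we combine \eqref{recip} with a twisted average over Galois conjugates. An automorphism fixing our product gives an identity
\begin{equation}\label{introid}
\cP_{f,g}(\chi')=C\,\cP_{f^\sigma,g^\sigma}(\chi'^{\,u})
\end{equation}
for a positive proportion of the conjugates $\chi'$ of $\chi$, where $u\in\widehat\Z^\times$ is unknown. We multiply by $\ov{\chi'}(r)$ with $r$ rational, and average. On the right this is a moment twisted by the $p$-adic number $r^{1/u}$. We show that such a moment is small unless the twist is congruent, up to torsion, to a rational number of small height. The $p$-adic six exponentials theorem then forces $u$ to be essentially $\pm1$. This step replaces the trace argument of \cite{Su,BBMM}, and it is the reason why $\mu_p$ is not needed. Finally, the main terms are linearly independent multiplicative functions of $r$, and comparing them identifies the forms.

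The analytic task is to evaluate the moment with error $o(1)$, uniformly in the twist. Over all primitive characters modulo $q$ the second moment is known with a power saving \cite{BMi,KMS,MQW,BP}. Over a Galois orbit, \cite{BBMM} obtains the error $(\log q)^{16/(3\pi)-1}$, roughly $(\log q)^{0.7}$, for a fixed rational twist. We obtain $(\log q)^{-3/10}$ for all twists. One has to bound the sums
\[
\frac1{\sqrt{MN}}\sum_{\substack{m\asymp M,\ n\asymp N\\ m\equiv yn\mods q}}\lambda_f(m)\ov{\lambda_g(n)},\qquad MN\asymp q^2,
\]
of which there are about $\log q$. In \cite{BBMM} the sieve of Blomer and Michel \cite{BM} saves $(\log q)^{2-16/(3\pi)}$ in each of them. We use the sieve only when $N/M$ is at most a power of $\log q$. When $N/M$ is larger but below a small power of $q$, the variable $m$ occupies a short arc modulo $q$. We detect this arc with a Fej\'er kernel and arrive at shifted convolution sums with an additive twist. These are controlled by the effective equidistribution theorem of Lindenstrauss, Mohammadi and Wang \cite{LMW}. In the remaining range the functional equation leads to bilinear forms with Kloosterman sums.

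\subsection{Outline of the paper}
Section \ref{prelim} collects standard facts, and Section \ref{determ} proves the linear independence of the main terms. The second moment is evaluated in Section \ref{moment}, subject to two estimates proved in Section \ref{aux}. Section \ref{gen} contains the proofs of the results stated above.

\subsection*{Notations and Definitions}
\begin{itemize}
\item We write $e(z)=\exp(2\pi iz)$, and $\E$ denotes an average over a finite set. The letter $\ell$ denotes a prime. We put $\Kl(m,n;q)=\sum^*_{a\mods q}e((ma+n\ov a)/q)$.
\item A newform $f$ has weight $k_f$ and normalized eigenvalues $\lambda_f(n)=a_f(n)n^{(1-k_f)/2}$. Its complex conjugate $\ov f$ has coefficients $\ov{a_f(n)}$. The prime-to-$S$ part of its level is $R_f$.
\item We put $\Z_S=\prod_{p\in S}\Z_p$ and regard $\Xi_S$ as the dual of $\Z_S^\times=\Delta\times\prod_{p\in S}(1+2p\Z_p)$, where $\Delta$ is the finite torsion subgroup. The projection to the second factor is $x\mapsto\langle x\rangle$. The componentwise $p$-adic logarithm $\log_S=(\log_p)_{p\in S}:\Z_S^\times\to\Z_S$ has kernel $\Delta$.
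\item $\cR\subset\Z_S^\times$ is the group of positive rationals prime to $S$. For $r=a/b$ in lowest terms, $\hgt(r)=\max(a,b)$. Two rationals are coprime if no prime occurs in both.
\item An integer $q$ composed of primes in $S$ is \emph{deep} if $v_p(q)$ is large enough, in terms of the fixed data, for every $p\in S$.
\item In $\mathsf G=\SL_2(\R)$ we put $\bn(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and $\ba(v)=\mathrm{diag}(v^{1/2},v^{-1/2})$.
\end{itemize}
Implied constants may depend on the newforms, on $S$, on the integer $D$ introduced below and on the small fixed exponents.

\section{Preliminaries}\label{prelim}

\subsection{Hecke eigenvalues}
By Deligne's theorem the local parameters of $f$ have modulus at most $1$, so $|\lambda_f(n)|\le d(n)$. We also have
\begin{equation}\label{ST}
\sum_{\ell\le z}\frac{|\lambda_f(\ell)|}{\ell}\le\Bigl(\frac8{3\pi}+o(1)\Bigr)\log\log z.
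\end{equation}
For non-CM forms this follows from the Sato--Tate law \cite[Theorem B]{BLGHT}. For CM forms $\lambda_f(\ell)$ vanishes at half of the primes. The Cauchy--Schwarz inequality and Rankin--Selberg theory then give \eqref{ST} with the smaller constant $1/\sqrt2$.

\subsection{Rankin--Selberg series}
For $r=a/b\in\cR$ in lowest terms and $\Re s>1$, let
\[
Z_{f,g}(s;r)=\frac1{\sqrt{ab}}\sum_{n\text{ prime to }S}\frac{\lambda_f(an)\ov{\lambda_g(bn)}}{n^s}.
\]
If $\alpha_i$ and $\beta_j$ are the parameters of $f$ and $g$ at $\ell\notin S$, the Euler factor of $Z_{f,g}(s;1)$ at $\ell$ is
\[
(1-\alpha_1\alpha_2\ov{\beta_1\beta_2}\,\ell^{-2s})\prod_{i,j}(1-\alpha_i\ov{\beta_j}\,\ell^{-s})^{-1}.
\]
It has modulus $\asymp1$ for $\Re s\ge1/2$. By Rankin--Selberg theory $Z_{f,g}(s;1)$ continues to $\Re s\ge3/5$ with polynomial growth. It is holomorphic there, except for a simple pole at $s=1$ when $f=g$. Let $c_{f,g}$ be its residue at $1$ if $f=g$, and its value at $1$ otherwise. Then $c_{f,g}\ne0$, in the second case by \cite{Sha}.

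The quotient $Z_{f,g}(s;r)/Z_{f,g}(s;1)$ is a product over the primes dividing $ab$. For $\Re s\ge1/2$ it is holomorphic and $O((ab)^{-1/3})$. Let $\mu_{f,g}(r)$ be its value at $s=1$. Then $\mu_{f,g}(1)=1$ and $\mu_{f,g}(rr')=\mu_{f,g}(r)\mu_{f,g}(r')$ for coprime $r,r'$. Moreover
\begin{equation}\label{muprime}
\sqrt\ell\,\mu_{f,g}(\ell)=\lambda_f(\ell)+O(1/\ell),\qquad
\sqrt\ell\,\mu_{f,g}(1/\ell)=\ov{\lambda_g(\ell)}+O(1/\ell).
\end{equation}

\subsection{Galois orbits of Dirichlet characters}
Let $D$ be a fixed positive integer whose prime divisors are exactly the primes in $S$. We always assume that $D$ is divisible by the $S$-parts of $|\Delta|$ and of the levels of the forms under consideration. For deep $q$, let $X_q$ be the group of characters of $\Z_S^\times/\Delta(1+(q/D)\Z_S)$. We write $x\sim x'$ if $x$ and $x'$ have the same image in this quotient, that is, if
\[
\log_Sx\equiv\log_Sx'\mods{q/D}.
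\]
An equivalence class consists of $D|\Delta|$ residue classes modulo $q$. If $\chi$ has conductor $q$, then every character in $\chi X_q$ has conductor $q$ and the parity of $\chi$, and
\begin{equation}\label{orth}
\E_{\xi\in X_q}(\chi\xi)(y)\,\ov\xi(x)=\chi(y)\,\mathbf 1_{y\sim x}\qquad(x,y\in\Z_S^\times).
\end{equation}

\begin{lem}\label{coset}
Given a number field $F$, one can choose $D$ so that for every $\chi$ of deep conductor $q$, the $\Gal(\ov\Q/F)$-orbit of $\chi$ contains $\chi X_q$.
\end{lem}

\begin{proof}
The cyclotomic character maps $\Gal(\ov\Q/F)$ onto an open subgroup of $\widehat\Z^\times$. For suitable $D$ this subgroup contains all $v$ which equal $1$ outside $S$ and lie in $1+D\Z_S$ at $S$. For such $v$ we have $\chi^{v-1}=\chi_1^{v-1}$, where $\chi_1(x)=\chi(\langle x\rangle)$. The dual of $\Z_S^\times/\Delta(1+q\Z_S)$ is cyclic and generated by $\chi_1$, and $X_q$ is its subgroup of $D$-th powers. So $\chi_1^{v-1}$ runs over $X_q$.
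\end{proof}

\subsection{The functional equation}
\begin{lem}\label{root}
Let $\chi$ have deep conductor $q$. There is a number $w_f=w_f(\chi)$ of modulus $1$ with the following property. For all $\chi'\in\chi X_q$ the newform $f\otimes\chi'$ has level $R_fq^2$, eigenvalues $\lambda_f(n)\chi'(n)$, and root number
\[
\eps(f\otimes\chi')=w_f\,\chi'(R_f)\,G(\chi')^2/q.
\]
\end{lem}

\begin{proof}
Let $\omega$ be the $S$-part of the nebentypus of $f$; it is a character modulo $D$. Apply the stability of local factors under highly ramified twists \cite[Proposition 3.8]{JL} at each $p\in S$. This gives the level and the eigenvalues. It also shows that the root number is $\chi'(R_f)G(\chi')G(\chi'\omega)/q$ times a factor of modulus $1$ depending only on $f$, $q$ and the parity of $\chi'$.

There is a unit $b$ modulo $D$, the same for all $\chi'\in\chi X_q$, such that $\chi'(1+tq/D)=e(-bt/D)$. Replace $a$ by $a(1+tq/D)$ in the two Gauss sums and average over $t$. Only the terms with $a\equiv b\mods D$ survive, so $G(\chi'\omega)=\omega(b)G(\chi')$.
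\end{proof}

For $M>0$ and $n$ prime to $S$ put
\[
\lambda_f(n;M)=\frac{\lambda_f(n)}{\sqrt n}\cdot\frac{(n/M)^{k_f/2}e^{-n/M}}{\Gamma(k_f/2)},
\]
and put $\lambda_f(n;M)=0$ for other $n$. Deleting from $f$ the coefficients of index not prime to $S$ leaves a cusp form. Its lift to $\mathsf G$, suitably normalized, is a function $\phi_f$ on a fixed congruence quotient of $\mathsf G$ with
\begin{equation}\label{phi}
\phi_f\bigl(\bn(t)\ba(1/(2\pi M))\bigr)=\sum_n\lambda_f(n;M)e(nt).
\end{equation}
It has mean zero, and it decays rapidly in the cusps together with all its derivatives. From the definition and from Parseval's identity,
\begin{equation}\label{size}
\lambda_f(n;M)\ll|\lambda_f(n)|M^{-1/2}e^{-n/(2M)},\qquad\sum_n|\lambda_f(n;M)|^2\ll1.
\end{equation}
We use the first bound to truncate sums without further comment.

Put $\Theta_f(\chi';M)=\sum_n\lambda_f(n;M)\chi'(n)$ and $Q_f=q\sqrt{R_f}/(2\pi)$. For $\chi'$ as in Lemma \ref{root}, Hecke's integral and the Fricke involution give
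\begin{equation}\label{hecke}
L(1/2,f\otimes\chi')=\int_0^\infty\Theta_f(\chi';M)\frac{dM}M,\qquad
\Theta_f(\chi';M)=\eps(f\otimes\chi')\,\ov{\Theta_f(\chi';Q_f^2/M)}.
\end{equation}

\section{Determination of pairs of newforms}\label{determ}

The following argument is the usual one for inequivalent multiplicative functions; compare \cite{KMP}.

\begin{lem}\label{indep}
Let $\Sigma\supseteq S$ be a finite set of primes. The functions $\mu_{f,g}$ attached to distinct ordered pairs $(f,g)$ of newforms are linearly independent on the set of positive rationals prime to $\Sigma$. Each of them is non-zero at infinitely many primes.
\end{lem}

\begin{proof}
By Rankin--Selberg theory, $\sum_\ell|\lambda_f(\ell)|^2/\ell$ diverges, and so does $\sum_\ell|\lambda_f(\ell)-\lambda_{f'}(\ell)|^2/\ell$ for $f\ne f'$. With \eqref{muprime} this gives the last assertion. It also shows that the functions attached to two distinct pairs differ at $\ell$ or at $1/\ell$ for infinitely many $\ell$.

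Suppose that there is a relation $\sum_{i=1}^kc_i\mu_i=0$ with all $c_i\ne0$. Choose it, together with $\Sigma$, so that $k$ is minimal. Then $k\ge2$, since $\mu_1(1)=1$. Take $r_0=\ell^{\pm1}$ with $\ell\notin\Sigma$ and $\mu_1(r_0)\ne\mu_2(r_0)$. Evaluating the relation at $r_0r$ and at $r$ gives
\[
\sum_{i\ge2}c_i\bigl(\mu_i(r_0)-\mu_1(r_0)\bigr)\mu_i(r)=0
\]
for all $r$ prime to $\Sigma\cup\{\ell\}$. This is a shorter non-trivial relation.
\end{proof}

\section{Mixed second moment inside a Galois orbit}\label{moment}

\subsection{The second moment result}
Fix $f,g$ and $D$. Put
\[
Y=Q_fQ_g\asymp q^2,\qquad\rho=\frac{R_f}{R_g},\qquad
\gamma(s)=\frac{\Gamma(k_f/2+s)\Gamma(k_g/2+s)}{\Gamma(k_f/2)\Gamma(k_g/2)}.
\]
For $r=a/b\in\cR$ in lowest terms define
\[
\cM_{f,g}(r)=\mathop{\rm res}_{s=0}\ \frac{\gamma(s)}s\,Z_{f,g}(1+2s;r)\Bigl(\frac Y{ab}\Bigr)^s.
\]
Then $\ov{\cM_{f,g}(1/r)}=\cM_{g,f}(r)$. Let $\cL=\log q$ if $f=g$, and $\cL=1$ otherwise. We have
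\begin{equation}\label{Msize}
\cM_{f,g}(r)\ll\cL\,\hgt(r)^{-1/3},\qquad
\lim_{q\to\infty}\cL^{-1}\cM_{f,g}(r)=c_{f,g}\,\mu_{f,g}(r).
\end{equation}

\begin{thm}\label{second}
There is $\theta>0$, depending only on $S$, with the following property. Let $\chi$ have deep conductor $q$, and put $w=w_f(\chi)\ov{w_g(\chi)}$. Then, uniformly in $\chi$ and in $x\in\Z_S^\times$,
\[
\E_{\xi\in X_q}\cP_{f,g}(\chi\xi)\,\ov\xi(x)
=\sum_{\substack{r\in\cR,\ r\sim x\\ \hgt(r)\le q^\theta}}\chi(r)\bigl(\cM_{f,g}(r)+w\,\cM_{g,f}(r/\rho)\bigr)+O\bigl((\log q)^{-3/10}\bigr).
\]
The sum has at most one term.
\end{thm}

\subsection{Three estimates}
The first estimate is the sieve bound of Blomer and Michel \cite[Proposition 3.1]{BM}, applied to $|\lambda_f|$ and $|\lambda_g|$.

\begin{prop}[\cite{BM}]\label{sieve}
Let $\mathcal X\geq 2$ and $\mathcal E\ge1$. Let $\mathcal S\subset\mathbb N^2$ lie in the ball of radius $\mathcal X^{100}$ about the origin. Suppose that, whenever $(d_1d_2,q)=1$, the number of $(m,n)\in\mathcal S$ with $d_1\mid m$ and $d_2\mid n$ is $\mathcal X/(d_1d_2)+O(\mathcal E)$. Fix $0<\delta<1/2$ and put $z=\mathcal X^\delta$. Then for every $\epsilon>0$,
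\[
\sum_{\substack{(m,n)\in\mathcal S\\(mn,q)=1}}|\lambda_f(m)\lambda_g(n)|\ll
\frac{\mathcal X}{(\log z)^2}\exp\Bigl(\sum_{\ell\le z}\frac{|\lambda_f(\ell)|+|\lambda_g(\ell)|}\ell\Bigr)
+\frac{\mathcal X^{1+\epsilon}}{z^{1/4}}+\mathcal X^\epsilon\mathcal Ez^3.
\]
\end{prop}

The other two are proved in Section \ref{aux}.

\begin{prop}\label{shift}
{\rm(a)} There are absolute constants $A,\kappa>0$ such that for all integers $a,b\ge1$, $c$ and $j\ne0$, and all $M,N\ge1$,
\[
\sum_{bm\pm an=j}\lambda_f(m;M)\ov{\lambda_g(n;N)}\,e\Bigl(\frac{cn}b\Bigr)\ll P^AM^{-\kappa},\qquad P=ab\Bigl(\frac MN+\frac NM\Bigr).
\]

{\rm(b)} For every $0<\delta<1$ there is $\kappa'(\delta)>0$ with the following property. Let $N\geq 1$ and $\alpha\in\R$, and suppose that $\|k\alpha\|_{\R/\Z}>N^{-1+\delta}$ for all integers $1\le k\le N^\delta$. Then, uniformly in $j\in\Z$,
\[
\sum_{n_1-n_2=j}\lambda_g(n_1;N)\ov{\lambda_g(n_2;N)}\,e(\alpha n_2)\ll N^{-\kappa'(\delta)}.
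\]
\end{prop}

\begin{prop}\label{kloos}
For every $0<\delta<1$ there is $\tau>0$ such that, for deep $q$, for $(y,q)=1$ and for all complex sequences $\alpha,\beta$,
\[
\sum_{\substack{1\le m,n\le q^{1-\delta}\\(mn,q)=1}}\alpha_m\beta_n\Kl(m,yn;q)\ll q^{1-\tau}\|\alpha\|_2\|\beta\|_2.
\]
\end{prop}

We now prove Theorem \ref{second}, with the parameters
\[
\theta=\min\Bigl(\frac1{10|\Delta|},\frac\kappa{12A+8}\Bigr),\qquad
\eta=\frac1{10}\min\bigl(\theta,\kappa'(\theta/2)\bigr).
\]
If $a/b\sim a'/b'$, then $(ab')^{|\Delta|}\equiv(a'b)^{|\Delta|}\mods{q/D}$. So an equivalence class contains at most one $r\in\cR$ of height at most $q^{2\theta}$.

\subsection{Isolating the main term}
By \eqref{orth},
\[
J(x;M,N):=\E_{\xi\in X_q}\Theta_f(\chi\xi;M)\ov{\Theta_g(\chi\xi;N)}\,\ov\xi(x)
=\sum_{\substack{y\mods q\\y\sim x}}\chi(y)\,C_y(M,N),
\]
where
\[
C_y(M,N)=\sum_{m\equiv yn\mods q}\lambda_f(m;M)\ov{\lambda_g(n;N)}.
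\]
Let $J(x)$ be the integral of $J(x;M,N)$ over $MN\le Y$ against $dM\,dN/(MN)$. Write $\cP_{f,g}(\chi\xi)$ as a double integral by \eqref{hecke}, and apply the functional equation to both factors in the region $MN>Y$. The root numbers contribute $w\,(\chi\xi)(\rho)$ by Lemma \ref{root}. Hence
\begin{equation}\label{twohalves}
\E_{\xi\in X_q}\cP_{f,g}(\chi\xi)\,\ov\xi(x)=J(x)+w\,\chi(\rho)\,\ov{J(\rho/x)}.
\end{equation}
It therefore suffices to prove that
\begin{equation}\label{Jgoal}
J(x)=\sum_{r\sim x,\ \hgt(r)\le q^\theta}\chi(r)\cM_{f,g}(r)+O\bigl((\log q)^{-3/10}\bigr).
\end{equation}
Indeed, by \eqref{Msize}, replacing the condition $\hgt(\rho/r)\le q^\theta$ by $\hgt(r)\le q^\theta$ in the second term of \eqref{twohalves} costs only $O(q^{-\theta/4})$.

Call a pair $(m,n)$ \emph{diagonal} if $\hgt(m/n)\le q^\theta$. The diagonal pairs in $J(x;M,N)$ are those with $m/n=r$, where $r=a/b$ is the rational in \eqref{Jgoal}, if it exists. We have
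\[
\iint_{MN\le Y}\lambda_f(m;M)\ov{\lambda_g(n;N)}\,\frac{dM\,dN}{MN}
=\frac{\lambda_f(m)\ov{\lambda_g(n)}}{\sqrt{mn}}\cdot\frac1{2\pi i}\int_{(1)}\gamma(s)\Bigl(\frac Y{mn}\Bigr)^s\frac{ds}s
\]
for $m,n$ prime to $S$. Summing over the diagonal pairs and moving the contour to $\Re s=-1/5$, we find that they contribute
\[
\frac{\chi(r)}{2\pi i}\int_{(1)}\gamma(s)Z_{f,g}(1+2s;r)\Bigl(\frac Y{ab}\Bigr)^s\frac{ds}s
=\chi(r)\cM_{f,g}(r)+O(q^{-2/5}).
\]

\subsection{The error term}
Let $J^{\rm off}$ and $C_y^{\rm off}$ be the sums over the remaining pairs. Exchanging $(f,M)$ with $(g,N)$ and inverting $x$ conjugates these sums, so we may assume that $M\le N$. The region $M<1/q$ is negligible by \eqref{size}. What remains has measure $O((\log q)^2)$. We show that
\begin{equation}\label{offgoal}
J^{\rm off}(x;M,N)\ll(\log q)^{-5}
\end{equation}
outside a region of measure $O((\log\log q)^2)$, and that $J^{\rm off}\ll(\log q)^{-0.301}$ in that region. This proves \eqref{Jgoal}.

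In Cases 2 to 5 we treat each of the $O(1)$ classes $y$ separately. We use the lattice
\[
\Lambda=\{(m,n)\in\Z^2:m\equiv yn\mods q\},
\]
which has covolume $q$. A non-zero vector is \emph{short} if both its coordinates are at most $q^\theta$ in absolute value.

\subsubsection*{Case 1: $N>q^{1+\eta}$}
Here $M$ and $N^*=Q_g^2/N$ are both $O(q^{1-\eta})$. By \eqref{size} the diagonal pairs contribute $O(q^\epsilon\sqrt{M/N})=O(q^{-\eta+\epsilon})$, so it is enough to bound $J(x;M,N)$. Apply the functional equation to $\Theta_g$ only, and insert
\[
\ov{G(\chi')}^{\,2}=\sideset{}{^*}\sum_{v\mods q}\ov{\chi'}(v)\Kl(v,1;q).
\]
By \eqref{orth},
\[
J(x;M,N)=\frac{\ov{w_g}}q\sum_{\substack{y\mods q\\y\sim x}}\chi(y)\sum_{m,n}\lambda_f(m;M)\lambda_g(n;N^*)\Kl\bigl(m,(yR_g)^{-1}n;q\bigr).
\]
This is $O(q^{-\tau})$ by \eqref{size} and Proposition \ref{kloos} with $\delta=\eta/2$.

\subsubsection*{Case 2: $N\le q^{1+\eta}$ and $M\le q^{1-3\eta}$}
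We count the off-diagonal points of $\Lambda$ with $1\le m\le Mq^\epsilon$ and $1\le n\le Nq^\epsilon$. If two of them are linearly independent, there are $O(q^{2\epsilon}MN/q)$ points. Otherwise they all have the same ratio $a/b$ in lowest terms, with $ab>q^\theta$. Their number is then at most $q^\epsilon\min(M/a,N/b)\le q^{\epsilon-\theta/2}\sqrt{MN}$. So \eqref{size} gives
\[
C_y^{\rm off}(M,N)\ll q^{3\epsilon}(q^{-\eta}+q^{-\theta/2}).
\]

From now on $q^{1-3\eta}<M\le N\le q^{1+\eta}$.

\subsubsection*{Case 3: $\Lambda$ has a short vector $(a,b)$}
Both coordinates are non-zero, and we may take $b>0$. Choose an integer representing $y$ and write $by=a+cq$. Then $m\equiv yn\mods q$ if and only if
\[
bm-an=jq\quad\text{for an integer $j$ with}\quad j\equiv cn\mods b.
\]
Among the points of $\Lambda$ with $m,n\geq 1$ prime to $q$, those with $j=0$ are exactly the diagonal ones. Indeed, dividing a diagonal point by $\gcd(m,n)$ gives a short vector of $\Lambda$, and any two short vectors of $\Lambda$ are proportional since $2q^{2\theta}<q$.

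We may restrict to $0<|j|\le q^{2\theta}$. Detect the congruence modulo $b$ by additive characters and apply Proposition \ref{shift}(a), in which $P\ll q^{3\theta}$. This gives
\[
C_y^{\rm off}(M,N)\ll q^{(3A+2)\theta-\kappa/2}\le q^{-\kappa/4}.
\]

In the last two cases $\Lambda$ has no short vector, so that $C_y^{\rm off}=C_y$.

\subsubsection*{Case 4: no short vector, and $M\le q(\log q)^{-20}$}
We may restrict to $m\le q(\log q)^{-18}$. Put $H=\lfloor(\log q)^{10}\rfloor$. For these $m$ we have $|\E_{0\le h<H}e(hm/q)|\gg1$. By Cauchy--Schwarz and \eqref{size}, up to a negligible error,
\begin{align*}
|C_y(M,N)|^2&\ll\sum_{m\mods q}\Bigl|\E_{0\le h<H}e\Bigl(\frac{hm}q\Bigr)\Bigr|^2\,\Bigl|\sum_{yn\equiv m\mods q}\lambda_g(n;N)\Bigr|^2\\
&\le\frac1H\sum_{|h|<H}\Bigl|\sum_{n_1\equiv n_2\mods q}\lambda_g(n_1;N)\ov{\lambda_g(n_2;N)}\,e\Bigl(\frac{hyn_2}q\Bigr)\Bigr|.
\end{align*}
For $h=0$ the inner sum is an average of $|\phi_g|^2$ over $q$ points, by \eqref{phi}. It is therefore $O(1)$.

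For $h\ne0$ the number $\alpha=hy/q$ satisfies the hypothesis of Proposition \ref{shift}(b) with $\delta=\theta/2$. Otherwise $\Lambda$ would contain a vector $(m,kh)$ with
\[
|m|\le qN^{-1+\theta/2}\le q^{3\eta+\theta/2},\qquad0<|kh|\le HN^{\theta/2},
\]
and this vector would be short. Only $O(q^{2\eta})$ values of $n_1-n_2$ matter. So the inner sum is $O(q^{2\eta-\kappa'(\theta/2)/2})=O(q^{-\eta})$. Hence $C_y(M,N)\ll H^{-1/2}$, as required for \eqref{offgoal}.

\subsubsection*{Case 5: no short vector, and $M>q(\log q)^{-20}$}
Since $M\le N\le Y/M$, this case occurs only in a region of measure $O((\log\log q)^2)$. Here we argue as in \cite[Section 5]{BBMM}. For an integer $1\le i\le(\log q)^2$ let
\[
\mathcal S_i=\Lambda\cap\bigl((0,iM]\times(0,iN]\bigr).
\]
If $(d_1d_2,q)=1$, the conditions $d_1\mid m$ and $d_2\mid n$ define a sublattice of $\Lambda$ with covolume $qd_1d_2$ and minimum at least $q^\theta$. The standard lattice point count in a rectangle shows that Proposition \ref{sieve} applies with
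\[
\mathcal X=i^2MN/q=q^{1+o(1)},\qquad\mathcal E=iNq^{-\theta}=q^{1-\theta+o(1)}.
\]
Take $\delta=\theta/10$. By \eqref{ST} and the inequality $2-16/(3\pi)>0.302$, the sum over $\mathcal S_i$ is $O(\mathcal X(\log q)^{-0.301})$. Therefore, by \eqref{size},
\[
C_y(M,N)\ll\sum_{i\ge1}i^2e^{-i/2}\,\frac{\sqrt{MN}}q\,(\log q)^{-0.301}\ll(\log q)^{-0.301}.
\]
This proves Theorem \ref{second}.\qed

\section{Analysis of the auxiliary sums}\label{aux}

\subsection{Three results on horocycles}
All invariant measures are probability measures. The following hold with absolute constants $k_0,A_0\geq 1$ and $0<\kappa_0<1$.

\begin{enumerate}
\item[(H1)] Let $\Gamma$ be any congruence subgroup, and let $\Psi$ be a smooth function of mean zero on $\Gamma\backslash\mathsf G$. Then
\[
\langle\Psi(\,\cdot\,\bn(s)),\Psi\rangle\ll(1+|s|)^{-\kappa_0}\|\Psi\|_{C^{k_0}}^2,
\]
uniformly in $\Gamma$. This follows from Selberg's spectral gap; see \cite[Section 9]{Ve}.
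\item[(H2)] For smooth $\varphi$ on $\SL_2(\Z)\backslash\mathsf G$ and $T\ge1$,
\[
\int_0^1\varphi(\bn(t)\ba(1/T))\,dt=\int\varphi+O\bigl(T^{-\kappa_0}\|\varphi\|_{C^{k_0}}\bigr).
\]
See \cite{Sa} and \cite[Section 9]{Ve}.
\item[(H3)] (\cite[Theorem 1.1]{LMW}, written for left quotients.) Let $\mathsf G$ act diagonally on $(\SL_2(\Z)\backslash\mathsf G)^2$, and let $z_0$ lie in a fixed compact subset. Let $B$ be large and $T\ge B^{A_0}$. Then either
\[
\Bigl|\int_{-1}^0\varphi(z_0\bn(t)\ba(1/T))\,dt-\int\varphi\Bigr|\le\mathrm{Sob}(\varphi)B^{-\kappa_0}
\]
for all smooth compactly supported $\varphi$, where $\mathrm{Sob}$ is a fixed Sobolev norm, or $z_0$ lies within distance $B^{A_0}(\log T)^{A_0}/T$ of a periodic $\mathsf G$-orbit of volume at most $B$.
\end{enumerate}
By approximation, the inequality in (H3) extends to functions which decay rapidly together with their derivatives.

\subsection{Proof of Proposition \ref{shift}}
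We remove the oscillating factor by the averaging device of Venkatesh \cite[Section 3]{Ve}. Let $\Psi$ be a function on $\Gamma\backslash\mathsf G$ or on $(\Gamma\backslash\mathsf G)^2$, and let $z(t)=z_0\bn(t)\ba(1/T)$. Suppose that $t\mapsto\Psi(z(t))$ has period $1$. For $L\ge1$ put
\[
\Psi_L(z)=\frac1L\int_0^L\Psi(z\bn(s))\,e(-js/T)\,ds.
\]
Let $\varphi$ be the function of level one obtained by summing $|\Psi_L|^2$ over the fibres of the covering map. Since $z(t)\bn(s)=z(t+s/T)$,
\begin{equation}\label{vdc}
\Bigl|\int_0^1\Psi(z(t))e(-jt)\,dt\Bigr|^2=\Bigl|\int_0^1\Psi_L(z(t))e(-jt)\,dt\Bigr|^2\le\int_0^1\varphi(z(t))\,dt.
\end{equation}

(a) Estimates of this kind are classical; compare \cite[Proposition 2.1]{BM}. Let $\phi'=\phi_{\ov g}$ for the upper sign and $\phi'=\ov{\phi_g}$ for the lower sign. By \eqref{phi}, our sum is the first integral in \eqref{vdc} for $z_0=1$, $T=2\pi bM$ and
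\[
\Psi(h)=\phi_f(\ba(b)h)\,\phi'\Bigl(\bn(\pm c/b)\,\ba(a)\,h\,\ba\Bigl(\frac{bM}{aN}\Bigr)\Bigr).
\]
This function is left invariant under a principal congruence subgroup of level $O(ab^2)$, and $\|\Psi\|_{C^{k_0}}\ll P^{O(1)}$. As $j\ne0$, we may subtract its mean without changing the integral. Then (H1) gives $\int\varphi\ll P^{O(1)}L^{-\kappa_0}$, while $\|\varphi\|_{C^{k_0}}\ll(PL)^{O(1)}$. By (H2), the right side of \eqref{vdc} is
\[
\ll P^{O(1)}\bigl(L^{-\kappa_0}+L^{O(1)}M^{-\kappa_0}\bigr).
\]
Take for $L$ a small power of $M$.

(b) We may assume that $N$ is large and $0\le\alpha\le1$. Our sum is the first integral in \eqref{vdc} for
\[
\Psi(h_1,h_2)=\phi_g(h_1)\ov{\phi_g(h_2)},\qquad z_0=(1,\bn(-\alpha)),\qquad T=2\pi N.
\]
The matrix coefficient of $\Psi$ at $\bn(s)$ is the squared modulus of that of $\phi_g$. So $\int\varphi\ll L^{-\kappa_0}$ by (H1). Also $\varphi$ decays rapidly and $\mathrm{Sob}(\varphi)\ll L^{O(1)}$. Both bounds are uniform in $j$. Apply (H3) with $B=N^{\delta/(2A_0+2)}$, noting that $z(t)$ has period $1$. In the first alternative we conclude by taking for $L$ a small power of $B$.

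It remains to exclude the second alternative. The orbit of $(h_1,h_2)$ is periodic exactly when $h_2h_1^{-1}$ commensurates $\SL_2(\Z)$. This means that $h_2h_1^{-1}=\nu^{-1/2}\left(\begin{smallmatrix}k&l\\ *&*\end{smallmatrix}\right)$ with a primitive integral matrix of determinant $\nu\geq 1$. The volume of the orbit is then proportional to $[\SL_2(\Z):\Gamma_0(\nu)]\ge\nu$. So the second alternative provides such a matrix with $\nu\ll B$ and
\[
\nu^{-1/2}\begin{pmatrix}k&l\\ *&*\end{pmatrix}=\begin{pmatrix}1&-\alpha\\0&1\end{pmatrix}+O\bigl(B^{A_0}(\log N)^{A_0}/N\bigr).
\]
Hence $1\le k\ll B^{1/2}$ and $|k\alpha+l|\ll N^{-1+\delta/2}(\log N)^{A_0}$. This contradicts the hypothesis on $\alpha$.\qed

\subsection{Proof of Proposition \ref{kloos}}
The link between these bilinear forms and words in two unipotent matrices is due to Shkredov \cite{Shk}; see also Pascadi \cite{Pa}. A power saving of the required type is obtained for arbitrary moduli in \cite[Theorem 1.2]{Ded} by $\ell^2$-flattening, and we claim no novelty for the estimate. For deep moduli one can work inside a nilpotent group, which gives the following elementary proof.

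\subsubsection*{Reduction to an operator norm}
Fix an odd integer $d\ge6/\delta$ and put
\[
s=\prod_{p\in S}p^{\lceil v_p(q)/(d+1)\rceil},\qquad s_1=q/s^d.
\]
Since $q$ is deep, $s_1$ is an integer. Moreover $q\mid s^{d+1}$ and $s_1\asymp s\asymp q^{1/(d+1)}$.

The matrices in $\SL_2(\Z/q\Z)$ congruent to $1$ modulo $s$ permute $\Z/q\Z$ by fractional linear transformations. Let $\pi$ be the resulting unitary representation on $\ell^2(\Z/q\Z)$. The action preserves the units and commutes with reduction modulo every divisor of $q$. Hence it preserves the span $\mathcal H$ of the functions $a\mapsto e(ta/q)$ with $(t,q)=1$, which is the orthogonal complement of the functions having a smaller period. Put
\[
E_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad E_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad U=1+sE_+,\quad V=1+s\ov yE_-,
\]
where $\ov y$ is an integer inverse to $y$ modulo $q$. Let
\[
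\mathsf A=\E_{0\le h<s_1}\pi(U^h),\qquad\mathsf B=\E_{0\le h<s_1}\pi(V^h).
\]

Our bilinear form equals $\langle\Phi_1,\Phi_2\rangle$, where
\[
\Phi_1(a)=\sum_m\alpha_me(ma/q),\qquad\ov{\Phi_2(a)}=\mathbf 1_{(a,q)=1}\sum_n\beta_ne(yn\ov a/q).
\]
We have $\Phi_1\in\mathcal H$ and $\|\Phi_1\|\|\Phi_2\|\le q\|\alpha\|_2\|\beta\|_2$. Now $U^h$ adds $sh$ to $a$, and $V^h$ adds $sh$ to $y\ov a$. Since $ss_1q^{-\delta}\ll q^{-\delta/2}$, the operators $\mathsf A$ and $\mathsf B$ multiply each coefficient of $\Phi_1$ and $\Phi_2$, respectively, by $1+O(q^{-\delta/2})$. Thus
\[
\langle\Phi_1,\Phi_2\rangle=\langle\mathsf B^*\mathsf A\Phi_1,\Phi_2\rangle+O(q^{1-\delta/2}\|\alpha\|_2\|\beta\|_2).
\]
It suffices to bound the norm of $\mathsf B^*\mathsf A$ on $\mathcal H$ by a negative power of $q$.

\subsubsection*{Reduction to an exponential sum}
For $k\ge1$,
\[
\|\mathsf B^*\mathsf A\|_{\mathcal H}^{2k}\le\tr_{\mathcal H}(\mathsf A\mathsf A^*\mathsf B\mathsf B^*)^k=\E_h\tr_{\mathcal H}\,\pi(W(h)),
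\]
where $h$ runs over $\{0,\dots,s_1-1\}^{4k}$ and
\[
W(h)=\prod_{i=1}^kU^{h_{4i-3}}U^{-h_{4i-2}}V^{h_{4i-1}}V^{-h_{4i}}.
\]
For a matrix $W$ put $F_a(W)=(1,-a)\,W\binom a1$. This is $Wa-a$ multiplied by the denominator of $Wa$, which is a unit. Hence
\[
\tr_{\mathcal H}\,\pi(W)=\frac1q\sum_{a\mods q}\ \sideset{}{^*}\sum_{t\mods q}e\Bigl(\frac{t(Wa-a)}q\Bigr)
=\frac1q\sum_{a\mods q}\ \sideset{}{^*}\sum_{t\mods q}e\Bigl(\frac{tF_a(W)}q\Bigr).
\]
Fix $a$ and a unit $t$, and put $\Pi(h)=tF_a(W(h))/q$. We shall find $k=k(d)$ such that
\begin{equation}\label{expsum}
\E_he(\Pi(h))\ll q^{-2}.
\end{equation}
This gives $\|\mathsf B^*\mathsf A\|_{\mathcal H}\ll q^{-1/(2k)}$ and proves the proposition.

\subsubsection*{Differencing}
The coefficients of degree $i$ of the polynomial $\Pi$ lie in $(s^i/q)\Z$. So modulo $1$ it has degree at most $d$, and its coefficients of degree $d$ lie in $s_1^{-1}\Z$. Split the variables into $d$ blocks $I_1,\dots,I_d$, to be chosen below. Let $\Pi_0$ be the sum of the monomials of $\Pi$ containing exactly one variable from each block. Then $\Pi_0$ is a multilinear map $\prod_i(\Z/s_1\Z)^{I_i}\to\R/\Z$, and
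\begin{equation}\label{alt}
\Pi_0(h)\equiv\sum_{J\subseteq\{1,\dots,d\}}(-1)^{d-|J|}\,\Pi(h_J)\mods1,
\end{equation}
where $h_J$ is obtained by setting the blocks outside $J$ equal to zero. Apply Cauchy--Schwarz once in each block. The differences of the variables are uniformly distributed modulo $s_1$, so we obtain
\[
\Bigl|\E_he(\Pi(h))\Bigr|^{2^d}\le\E_he(\Pi_0(h)).
\]
For each $i$, the right side is the probability, over the other blocks, that $\Pi_0$ vanishes identically in the $i$-th block. Therefore it can only increase if we compose $\Pi_0$, block by block, with group homomorphisms. (This is the monotonicity of the bias of a tensor; see \cite{Lo}.)

\subsubsection*{Choice of the blocks}
Define iterated commutators by $K_1=U^{z_1}$, and by $K_i=[V^{z_i},K_{i-1}]$ for even $i$ and $K_i=[U^{z_i},K_{i-1}]$ for odd $i>1$. The commutator of $1+sZ$ and $1+s^iZ'$ is congruent to $1+s^{i+1}(ZZ'-Z'Z)$ modulo $s^{i+2}$. In the Lie algebra we have $[E_+,[E_-,E_+]]=2E_+$. Hence
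\[
K_d\equiv1+s^d(2\ov y)^{(d-1)/2}z_1\cdots z_d\,E_+\mods q.
\]
Put $n=2^{d+2}(d+1)$, and form the product of $n$ copies of $K_d$ in independent variables $z_{ij}$, with $i\le d$ and $j\le n$. This is a word in the letters $U^{\pm z_{ij}}$ and $V^{\pm z_{ij}}$. Let $k$ be its length. Then the word equals $W(h(z))$ for a substitution $h(z)$ which makes each $h_\nu$ either $0$ or one of the $z_{ij}$. Put $\nu$ in $I_i$ if $h_\nu=z_{ij}$ for some $j$, and put the unused indices in $I_1$.

Since $F_a(1)=0$ and $F_a(E_+)=1$, we have
\[
\Pi(h(z))\equiv\frac{t(2\ov y)^{(d-1)/2}}{s_1}\sum_{j=1}^nz_{1j}\cdots z_{dj}\mods1.
\]
This vanishes when any block is set to zero, so by \eqref{alt} it is also the value of $\Pi_0(h(z))$. The monotonicity above now gives
\[
\E_he(\Pi_0(h))\le\Bigl(\E_{z_2,\dots,z_d\mods{s_1}}\mathbf 1_{s_1\mid2^{(d-1)/2}z_2\cdots z_d}\Bigr)^n\ll s_1^{-n/2}\ll q^{-2^{d+1}}.
\]
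This proves \eqref{expsum}.\qed

\section{Generation of Hecke fields}\label{gen}

\subsection{Rigidity of the second moment}
We use the $p$-adic six exponentials theorem of Lang and Serre \cite{Se} in the following form. Let $x_1,x_2\in\Z_p$ be linearly independent over $\Q$, and let $y_1,y_2,y_3\in2p\Z_p$ be linearly independent over $\Q$. Then at least one of the six numbers $\exp(x_iy_j)$ is transcendental.

\begin{prop}\label{rigid}
Let $f_1,g_1,f_2,g_2$ be newforms such that $f_1=g_1$ if and only if $f_2=g_2$, and let $C\in\mathbb C^\times$. Let $\chi_j\in\Xi_S$ have conductors $q_j$ with $v_p(q_j)\to\infty$ for all $p\in S$, and let $u_j\in\widehat\Z^\times$. Suppose that
\begin{equation}\label{relation}
\cP_{f_1,g_1}(\chi_j\xi)=C\,\cP_{f_2,g_2}\bigl((\chi_j\xi)^{u_j}\bigr)\qquad\text{for all $j$ and all }\xi\in X_{q_j}.
\end{equation}
Then, for infinitely many $j$, the set $\{f_2\otimes\chi_j^{u_j},g_2\otimes\chi_j^{u_j}\}$ equals $\{f_1\otimes\chi_j,g_1\otimes\chi_j\}$ or its complex conjugate.
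\end{prop}

\begin{proof}
We are free to pass to subsequences and to replace $D$ by a multiple. The factor $\cL$ is the same for both pairs. We may assume that $u_j\to u$ in $\widehat\Z^\times$, and that the numbers $w$ attached in Theorem \ref{second} to $f_1,g_1,\chi_j$ converge to some $w_1$. Put $\rho_1=R_{f_1}/R_{g_1}$. By that theorem and \eqref{Msize}, for each fixed $r\in\cR$,
\begin{equation}\label{limit}
\frac1\cL\E_{\xi\in X_{q_j}}\cP_{f_1,g_1}(\chi_j\xi)\,\ov{\chi_j\xi}(r)\longrightarrow
T_1(r):=c_{f_1,g_1}\mu_{f_1,g_1}(r)+w_1c_{g_1,f_1}\mu_{g_1,f_1}(r/\rho_1).
\end{equation}
On the rationals prime to $\rho_1$, the function $T_1$ is a linear combination of $\mu_{f_1,g_1}$ and $\mu_{g_1,f_1}$ in which $\mu_{f_1,g_1}$ has a non-zero coefficient. This is also true if $f_1=g_1$, because then $w_1=\rho_1=1$.

\emph{Step 1: $u_j$ is close to $\pm1$.}
Let $\ell$ be a large prime with $\mu_{f_1,g_1}(\ell)\ne0$. By Lemma \ref{indep} we have $T_1(\ell r)\ne0$ for some $r$ prime to $\ell$ and to any given finite set of primes. So we can choose pairwise coprime $r_1,r_2,r_3\in\cR$ with $T_1(r_i)\ne0$, each having valuation exactly $1$ at some prime. In particular they are multiplicatively independent.

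Multiply \eqref{relation} by $\ov\xi(r_i)$ and average over $\xi$. By \eqref{limit}, the left side has modulus $\gg\cL$ for large $j$. The map $\xi\mapsto\xi^{u_j}$ permutes $X_{q_j}$, so the right side equals
\[
C\E_{\xi\in X_{q_j}}\cP_{f_2,g_2}(\chi_j^{u_j}\xi)\,\ov\xi\bigl(\langle r_i\rangle^{1/u_j}\bigr).
\]
By Theorem \ref{second} and the first part of \eqref{Msize}, there must be an $r_i'\in\cR$ with $r_i'\sim\langle r_i\rangle^{1/u_j}$ whose height is bounded independently of $j$. Along a subsequence $r_i'$ is constant, and
\begin{equation}\label{logcong}
u_j\log_Sr_i'\equiv\log_Sr_i\mods{q_j/D},\qquad i=1,2,3.
\end{equation}

Fix $p\in S$ and let $u_p$ be the component of $u$ at $p$. Letting $j\to\infty$ gives $u_p\log_pr_i'=\log_pr_i$. Since $\log_p$ is injective on $\cR$, the numbers $\log_pr_i$ are linearly independent over $\Q$, and hence so are the numbers $y_i=\log_pr_i'$. Both $\exp(y_i)$ and $\exp(u_py_i)$ are algebraic, being rationals times roots of unity. By the six exponentials theorem, $u_p$ is rational.

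Write $u_p=a/b$ in lowest terms. Then $(r_1')^a=r_1^b$. At a prime where $r_1$ has valuation $1$ this gives $a\mid b$, so $a=\pm1$. The hypothesis \eqref{relation} is preserved if we exchange the two pairs and replace $(\chi_j,u_j,C)$ by $(\chi_j^{u_j},1/u_j,1/C)$. So $b=\pm1$ as well.

Therefore $r_1'=r_1^{\pm1}$, and \eqref{logcong} becomes $(u_j\mp1)\log_Sr_1\equiv0\mods{q_j/D}$. No component of $\log_Sr_1$ vanishes. After enlarging $D$ we thus have
\[
u_j\equiv\pm1\mods{q_j/D}.
\]
It follows that $\xi^{u_j}=\xi^{\pm1}$ for $\xi\in X_{q_j}$, and that $\psi=\chi_j^{u_j\mp1}$ has order dividing $D|\Delta|$. There are finitely many such characters in $\Xi_S$, so we may assume that $\psi$ does not depend on $j$.

\emph{Step 2: comparison of the main terms.}
We now have $(\chi_j\xi)^{u_j}=\psi\cdot(\chi_j\xi)^{\pm1}$. Put
\[
(f_3,g_3)=\begin{cases}(f_2\otimes\psi,\ g_2\otimes\psi)&\text{for the upper sign,}\\
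(\ov{g_2\otimes\psi},\ \ov{f_2\otimes\psi})&\text{for the lower sign.}\end{cases}
\]
Then \eqref{relation} reads $\cP_{f_1,g_1}(\chi_j\xi)=C\,\cP_{f_3,g_3}(\chi_j\xi)$. Enlarge $D$ and pass to a subsequence so that \eqref{limit} also holds for $(f_3,g_3)$, with limit $T_3$. Then $T_1=CT_3$.

On the rationals prime to all the levels, $T_3$ is a linear combination of $\mu_{f_3,g_3}$ and $\mu_{g_3,f_3}$. Since $\mu_{f_1,g_1}$ occurs in $T_1$, Lemma \ref{indep} shows that $\{f_1,g_1\}=\{f_3,g_3\}$. Twisting by $\chi_j$ gives the assertion.
\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there are counterexamples $(\chi_j,\sigma_j)$ with infinitely many distinct $\chi_j$. After passing to a subsequence we can write $\chi_j=\chi_0\chi_j'$ as follows. There is a non-empty set $S'\subseteq S$ such that $\chi_0\in\Xi_{S\setminus S'}$ is fixed, $\chi_j'\in\Xi_{S'}$, and the conductor exponent of $\chi'_j$ tends to infinity at every prime of $S'$. Let $F$ be a Galois number field containing $c$, $\Q_f$, $\Q_g$ and $\Q(\chi_0)$. We may assume that the parity of $\chi_j$ and the restriction $\sigma=\sigma_j|_F$ do not depend on $j$. Let $u_j\in\widehat\Z^\times$ be the value of the cyclotomic character at $\sigma_j$.

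The numbers $L_g(\chi_j)$ lie in CM fields, on which complex conjugation commutes with every embedding into $\mathbb C$. So \eqref{recip} gives
\[
c\,L_f(\chi)\ov{L_g(\chi)}=c^\sigma L_{f^\sigma}(\chi^{u_j})\ov{L_{g^\sigma}(\chi^{u_j})}
\]
for $\chi=\chi_j$, and then for all conjugates $\chi$ of $\chi_j$ over $F$. On each side the Gauss sums contribute the conductor of $\chi_j$, and the periods do not depend on $j$. By Lemma \ref{coset} for the set $S'$, the relation \eqref{relation} holds for the characters $\chi_j'$ and the forms
\[
f_1=f\otimes\chi_0,\qquad g_1=g\otimes\chi_0,\qquad f_2=f_1^\sigma,\qquad g_2=g_1^\sigma.
\]
We have $f_1\otimes\chi_j'=f\otimes\chi_j$ and $f_2\otimes(\chi_j')^{u_j}=(f\otimes\chi_j)^{\sigma_j}$, and likewise for $g$. So Proposition \ref{rigid} shows that some $(\chi_j,\sigma_j)$ is not a counterexample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
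By Theorem \ref{main} with $g=f$, an automorphism fixing $|L_f(\chi)|^2$ acts on $\Q_{f\otimes\chi}$ as the identity or as complex conjugation. So it fixes $\Q_{f\otimes\chi}^+$. This is the first inclusion, and the second is clear.

It remains to show that $\Q_{f\otimes\chi}=\Q_f(\chi)$ in the two special cases. If $\sigma$ fixes $f\otimes\chi$, then $f^\sigma=f\otimes\psi$ with $\psi=\chi/\chi^\sigma$. If the conductor of $\chi$ is prime to the level, twisting by $\psi$ multiplies the level by the square of the conductor of $\psi$. Since $f^\sigma$ and $f$ have the same level, $\psi=1$. If $f$ has trivial nebentypus then $\psi^2=1$, so again $\psi=1$ when $\chi$ has odd order. In both cases $\sigma$ fixes $\chi$ and $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pair}]
Put $z=L_f(\chi)\ov{L_g(\chi)}$. Distinct newforms are linearly independent, so an automorphism fixes $K$ exactly when it preserves the set $\{f,g\}$. The root number of $f\otimes\chi$ is $\eps(f)\chi(R_f)G(\chi)^2/q$, where $q$ is the conductor of $\chi$. Together with \eqref{recip} for complex conjugation, this gives
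\begin{equation}\label{phase}
L_f(\chi)=\eps(f)\chi(-R_f)\ov{L_f(\chi)},\qquad z=\eps(f)\eps(g)\chi(R_f/R_g)\,\ov z.
\end{equation}

Let $\sigma$ fix $K(\chi)$. If it fixes $f$ and $g$, it fixes $z$. Otherwise it interchanges them and maps $z$ to $\ov z$. In that case $f$ and $g$ are conjugate, so they have the same level and root number, and $\ov z=z$ by \eqref{phase}. Hence $z\in K(\chi)$.

Conversely, let $\sigma$ fix $z$, with $\chi$ outside the exceptional set of Theorem \ref{main}. Then $\{f^\sigma,g^\sigma\}=\{f\otimes\psi,g\otimes\psi\}$ with $\psi=\chi^{\pm1}/\chi^\sigma$. All four levels must be prime to $S$, so $\psi=1$. As $K$ is real, $\sigma$ acts on $K(\chi)$ as the identity or as complex conjugation. Therefore
\[
K(\chi)^+\subseteq\Q(z)\subseteq K(\chi).
\]
In particular $z\ne0$ for all but finitely many $\chi$. By \eqref{phase}, $z$ is then real if and only if $\chi(R_f/R_g)=\eps(f)\eps(g)$. For $R_f=R_g$ this says that the root numbers agree. For $R_f\ne R_g$ it holds for only finitely many $\chi\in\Xi_S$, because the powers of any $r\in\cR\setminus\{1\}$ are dense in an open subgroup of $\Z_S^\times$; take $r=(R_f/R_g)^2$.
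\end{proof}

\begin{proof}[Proof of Corollary \ref{single}]
The field $\Q(L_f(\chi))$ lies in a CM field, so it is stable under complex conjugation. Hence it contains $|L_f(\chi)|^2$. By Theorem \ref{square} it contains $\Q_f(\chi)^+$ for all but finitely many $\chi$. Since $R>1$, \eqref{phase} shows as above that $L_f(\chi)$ is real for only finitely many $\chi$.
\end{proof}

\end{document}
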